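\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\hw}{\mathrm{hw}}
\newcommand{\lw}{\mathrm{lw}}
\newcommand{\wid}{\mathrm{wd}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\emb}{\mathrm{emb}}
\newcommand{\ch}{\mathrm{ch}\,}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\URC}{\mathcal{RC}}
\newcommand{\Path}{\mathcal{P}}
\newcommand{\Dem}{\mathcal{D}}
\newcommand{\hr}{\tilde{\alpha}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

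\title{Affine crystal structure and level restriction for rigged configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the Kashiwara operator $e_0$ on rigged configurations for every
tensor product of Kirillov--Reshetikhin crystals of nonexceptional affine type.
With this operator the rigged configuration bijection is an isomorphism of
affine crystals. It restricts, for every level and every weight, to a statistic
preserving bijection between level-restricted paths and level-restricted rigged
configurations. This proves the level-restricted $X=M$ conjecture of Hatayama
et al.\ in all nonexceptional types. A second argument gives a closed formula
for arbitrary weight in simply-laced types and proves the conjecture for tensor
products of crystals $B^{r,1}$ of types $E_6^{(1)}$, $E_7^{(1)}$ and $E_8^{(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

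A solvable lattice model attached to an affine Kac--Moody algebra $\g$ gives rise
to two families of polynomials. The corner transfer matrix leads to crystal bases
and to the generating functions $X$ of paths graded by energy. The Bethe Ansatz
leads to rigged configurations. Their generating functions $M$ are sums of
products of $q$-binomial coefficients, known as fermionic formulas. Hatayama et
al.~\cite{HKOTY,HKOTT} conjectured that $X=M$ for every tensor product of
Kirillov--Reshetikhin (KR) crystals $B^{r,s}$. They stated the conjecture in a
classically restricted form and in a level-restricted form. The second form
belongs to the restricted solid-on-solid models. It counts only the paths $b$ with
$\ve_0(b)\le\ell$, and it predicts that for weight zero the fermionic formula is
truncated to strings of bounded length.

The classically restricted conjecture was proved in type $A_n^{(1)}$ by Kirillov,
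Schilling and Shimozono~\cite{KSS}. Schilling~\cite{S05} proved it for products of
crystals $B^{r,1}$ of type $D_n^{(1)}$ by means of a statistic preserving
bijection $\Phi$ between paths and rigged configurations. Naoi gave proofs by
representation theory for products of crystals $B^{r,1}$~\cite{Na1} and for all
products in types $A_n^{(1)}$ and $D_n^{(1)}$~\cite{Na2}. The bijection was
extended to all products in type $D_n^{(1)}$ by Okado, Sakamoto, Schilling and
Scrimshaw~\cite{OSSS}, and to all nonexceptional types by Okado, Schilling and
Scrimshaw~\cite{OSS}. It commutes with the classical Kashiwara
operators~\cite{S06,DS,Sak}. For the exceptional types see~\cite{Scr20}.

Much less is known about the node $0$. The operators $e_0$ and $f_0$ on rigged
configurations were found for type $A_n^{(1)}$ in~\cite{S06,SW} and for a single
crystal $B^{r,s}$ of type $D_n^{(1)}$ in~\cite{OSaS}. A rule for a single KR
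crystal at the node adjacent to $0$ was conjectured in~\cite{Scr16}, and a uniform
description is asked for in~\cite{Scr20}. The level-restricted conjecture was
proved in type $A_n^{(1)}$ by Schilling and Shimozono~\cite{SSh}, who also treated
arbitrary weights, and formulas for single columns of type $C_n^{(1)}$ were derived
in~\cite{OSSh}. To our knowledge it has remained open in every other family, even
for the crystals of~\cite{S05}; see the survey~\cite{S07}.

In this paper we take the bijection of~\cite{KSS,OSSS,OSS} as given and determine
its behavior at the node $0$. For a classically lowest weight element $b$, we show
that $\vp_0(b)$ is the suitably scaled length of the longest string of $\Phi(b)$.
If $f_0b$ is again lowest weight, then $f_0$ acts by cutting back the longest
strings (Theorem~\ref{thm:low}). This has two consequences for arbitrary tensor
products of nonexceptional type. First, there is a type-independent rule for $e_0$
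that makes $\Phi$ an isomorphism of affine crystals (Theorem~\ref{thm:affine}).
Second, the statistic preserving bijection respects level restriction for every
level $\ell$ and weight $\la$ (Theorem~\ref{thm:level}). For large $\ell$ this is
the theorem of~\cite{S05,OSSS,OSS}. For $\la=0$ it proves the level-restricted
conjecture (Corollary~\ref{cor:XM}).

We also obtain a closed formula, with signs, for every weight in simply-laced types
(Theorem~\ref{thm:closed}). It proves the level-restricted conjecture for products
of crystals $B^{r,1}$ of type $E_n^{(1)}$. Other tensor products of exceptional
type are not treated.

The proof of Theorem~\ref{thm:low} moves a long row through the tensor product.
This is the carrier of the box-ball system, whose relation to rigged configurations
was found in~\cite{KOSTY}. The proof of Theorem~\ref{thm:closed} combines a formula
of Naoi~\cite{Na2} with the limit used for the spinon formulas
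of~\cite[Section 5]{HKOTY}. Expansions of affine characters in Macdonald
polynomials, of the kind used there, were studied in~\cite{CF,KL}.

Sections~\ref{sec:crystal} and~\ref{sec:bij} collect what we need about crystals
and about $\Phi$. Section~\ref{sec:affine} describes the affine crystal structure,
and Section~\ref{sec:level} treats level restriction and the fermionic formulas.
Theorems~\ref{thm:low} and~\ref{thm:closed} are proved in
Appendices~\ref{app:low} and~\ref{app:closed}.

\section{Crystal bases}\label{sec:crystal}

\subsection{Tensor products of KR crystals}
The nodes $I=\{0,1,\dots,n\}$ of $\g$ are labeled as in~\cite{Kac}, and
$I_0=I\setminus\{0\}$. Let $\alpha_i$ and $h_i$ be the simple roots and coroots, and
let $\varpi_a$ $(a\in I_0)$ be the level zero fundamental weights. Until
Section~\ref{sec:closed} the type is nonexceptional, so all KR crystals
exist~\cite{FOS}. Put $t_a=2$ if $\alpha_a$ is a short root of $B_n^{(1)}$ or
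$C_n^{(1)}$, and $t_a=1$ otherwise. In simply-laced types $Q$ is the classical root
lattice, $(\cdot|\cdot)$ is the invariant form with $(\alpha_a|\alpha_a)=2$, and
$\hr=\sum_a c_a\alpha_a$ is the highest root.

Our convention for tensor products is that of~\cite{S05}:
\begin{equation}\label{eq:tensor}
\begin{split}
\vp_i(b_2\ot b_1)&=\vp_i(b_2)+\max(0,\vp_i(b_1)-\ve_i(b_2)),\\
\ve_i(b_2\ot b_1)&=\ve_i(b_1)+\max(0,\ve_i(b_2)-\vp_i(b_1)).
\end{split}
\end{equation}
The operator $f_i$ acts on $b_2$ if $\ve_i(b_2)\ge\vp_i(b_1)$, and $e_i$ acts on
$b_2$ if $\ve_i(b_2)>\vp_i(b_1)$. Otherwise they act on $b_1$.

Throughout,
\[
B=B^{r_L,s_L}\ot\cdots\ot B^{r_1,s_1}\qquad(L\ge1).
\]
The factors can be permuted by combinatorial $R$-matrices, which are isomorphisms
of affine crystals. The terms highest weight and lowest weight always refer to
$I_0$. We write $\hw(b)$ and $\lw(b)$ for the highest and lowest weight elements in
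the classical component of $b$.

The maximal element of $B$ is its unique element of weight $\sum_js_j\varpi_{r_j}$.
If $u$ is the maximal element of a tensor product of KR crystals, then $\vp_0(u)=0$
for weight reasons. Hence
\begin{equation}\label{eq:u}
\begin{aligned}
\vp_0(b\ot u)&=\vp_0(b), & f_0(b\ot u)&=f_0b\ot u,\\
\ve_0(b\ot u)&=\ve_0(b)-\langle h_0,\wt\,u\rangle, &
e_0(b\ot u)&=e_0b\ot u\quad\text{if }\ve_0(b)>0.
\end{aligned}
\end{equation}
For a dominant weight $\mu=\sum_a\mu_a\varpi_a$ let
$C_\mu=\bigotimes_a(B^{a,1})^{\ot\mu_a}$, with maximal element $u_\mu$. The element
$b\ot u_\mu$ is highest weight if and only if $\ve_a(b)\le\mu_a$ for all $a\in I_0$.

\subsection{The crystal $B^{1,s}$}\label{sec:row}
In types $A_n^{(1)}$ and $D_n^{(1)}$ the elements of $B^{1,s}$ are weakly increasing
rows of length $s$. The alphabets are $1<\dots<n+1$ and
$1<2<\dots<\{n,\ol n\}<\dots<\ol2<\ol1$, respectively. Let $x_i$ and $\ol x_i$ count
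the letters $i$ and $\ol i$. The $0$-arrows are as follows~\cite{KKM}. In type
$A_n^{(1)}$ we have $\ve_0=x_1$ and $\vp_0=x_{n+1}$, and $f_0$ changes a letter
$n+1$ into $1$. In type $D_n^{(1)}$
\[
\ve_0=x_1+\max(0,x_2-\ol x_2),\qquad \vp_0=\ol x_1+\max(0,\ol x_2-x_2).
\]
Here $f_0$ changes a $\ol2$ into $1$ if $\ol x_2>x_2$, and a $\ol1$ into $2$
otherwise.

\subsection{Paths}
For a dominant weight $\la$, let $\Path(\la,B)$ be the set of highest weight
elements of $B$ of weight $\la$. For $\ell\ge1$ the set of level-restricted paths is
\[
\Path^\ell(\la,B)=\{b\in\Path(\la,B)\mid\ve_0(b)\le\ell\}.
\]
Let $D$ be the intrinsic energy~\cite{HKOTT,OSS}, normalized to be nonnegative and
to vanish on the maximal element. The level-restricted one dimensional sum is
\[
X^\ell(\la,B;q)=\sum_{b\in\Path^\ell(\la,B)}q^{D(b)}.
\]
For large $\ell$ it is the classically restricted sum $X(\la,B;q)$.

\subsection{Dual crystals}
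Let $w_0$ be the longest element of the classical Weyl group $W$. Define $\tau$ by
$w_0\alpha_a=-\alpha_{\tau(a)}$ and $\tau(0)=0$. There is a bijection
$b\mapsto b^*$ from $B$ to the tensor product with the factors reversed such that
$(e_ib)^*=f_{\tau(i)}b^*$ for all $i\in I$ \cite[Section 2.3]{OSS}. It sends highest
weight elements to lowest weight elements, and $\vp_0(b^*)=\ve_0(b)$.

\section{Bijection between paths and rigged configurations}\label{sec:bij}

\subsection{Rigged configurations}\label{sec:rc}
A configuration is a sequence of partitions $\nu=(\nu^{(a)})_{a\in I_0}$. The parts
are called strings, and $m_i^{(a)}$ is the number of strings of length $i$ in
$\nu^{(a)}$. In simply-laced types put
\begin{equation}\label{eq:vac}
\eta_i=\sum_{j:\,s_j\ge i}\varpi_{r_j},\qquad
N_i=\sum_{a\in I_0}\sum_{j\ge i}m_j^{(a)}\alpha_a,\qquad
p_i=\sum_{j=1}^i(\eta_j-N_j).
\end{equation}
The vacancy numbers are $p_i^{(a)}=(p_i|\alpha_a)$, the weight of $\nu$ is
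$p_\infty$, and $cc(\nu)=\frac12\sum_i(N_i|N_i)$. For the other types we use the
definitions of~\cite{HKOTT,OSS}. A configuration is admissible if all its vacancy
numbers are nonnegative.

A rigged configuration $(\nu,J)$ attaches an integer $x$, the rigging, to each
string. For a string of length $i$ in $\nu^{(a)}$ the corigging is $p_i^{(a)}-x$.
The string is singular if its corigging is zero. Let $\RC(\la,B)$ be the set of
$(\nu,J)$ such that $\nu$ is admissible of weight $\la$ and all riggings and
coriggings are nonnegative. The involution $\theta$ of $\RC(\la,B)$ exchanges
riggings and coriggings.

The cocharge $cc(\nu,J)$ is $cc(\nu)$ plus the sum of the riggings. Here the
riggings in $\nu^{(a)}$ are weighted by the constant $t_a^\vee$ of~\cite{HKOTT},
which is $1$ in untwisted types. Summing over the riggings gives
\begin{equation}\label{eq:M}
M(\la,B;q)=\sum_{(\nu,J)\in\RC(\la,B)}q^{cc(\nu,J)}
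=\sum_\nu q^{cc(\nu)}\prod_{a,i}\qbin{m_i^{(a)}+p_i^{(a)}}{m_i^{(a)}}_{q^{t_a^\vee}},
\end{equation}
where $\nu$ runs over the admissible configurations of weight $\la$.

In simply-laced types the operator $f_a$ $(a\in I_0)$ is defined as
follows~\cite{S06}. Among the strings of $\nu^{(a)}$, together with an empty string
of rigging $0$, take a longest one with the smallest rigging. Add a box to it, lower
its rigging by one, and keep the coriggings of all other strings. The result is $0$
if a corigging becomes negative. The other types are covered in
Section~\ref{sec:virtual}. The closure $\URC(B)$ of $\bigsqcup_\la\RC(\la,B)$ under
these operators is a classical crystal with highest weight elements
$\bigsqcup_\la\RC(\la,B)$. It does not depend on the order of the factors of $B$.

\subsection{The bijection $\Phi$}
The following theorem is proved in~\cite{KSS,DS,Sak} for type $A_n^{(1)}$,
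in~\cite{OSSS,Sak} for type $D_n^{(1)}$, and in~\cite{OSS} for the other types. Our
$\Phi$ goes in the direction opposite to that of~\cite{S05}.

\begin{theorem}\label{thm:known}
There is an isomorphism of classical crystals $\Phi:B\to\URC(B)$ with the following
properties.
\begin{enumerate}
\item $\Phi\circ R=\Phi$ for every composition $R$ of combinatorial $R$-matrices.
\item If $b$ is highest weight, then $\Phi(\hw(b^*))=\theta\Phi(b)$.
\item If $b$ is highest weight, then $D(b)=cc(\theta\Phi(b))$.
\end{enumerate}
\end{theorem}

In particular,
\begin{equation}\label{eq:star}
\Phi(b^*)=\lw(\theta\Phi(b))\qquad\text{if $b$ is highest weight.}
\end{equation}

\subsection{Algorithm for $\Phi^{-1}$}\label{sec:alg}
In types $A_n^{(1)}$ and $D_n^{(1)}$ the map $\Phi^{-1}$ is computed on all of
$\URC(B)$ by one algorithm~\cite{Sak,OSSS}. It removes the tensor factors from the
left and ends with the empty configuration. Its elementary operations are:
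splitting the leftmost factor; adding singular strings of length one; shortening
singular strings, chosen according to their lengths, and making them singular
again; and, for spin columns, doubling or halving all data. Apart from the doubling
and halving, the riggings of the remaining strings are kept. Thus the operations
that remove the factors of $B$ depend only on lengths and coriggings. They are not
affected by further factors to the right of $B$.

We need the details only when the leftmost factor is $B^{1,s}$. One \emph{step}
then outputs the leftmost letter of the row and replaces $B^{1,s}$ by $B^{1,s-1}$.
It has two parts. First, if $s>1$, split $B^{1,s}$ into $B^{1,1}\ot B^{1,s-1}$ and
keep all riggings. This raises $p_i^{(1)}$ by one for $i<s$ and changes no other
vacancy number. Second, remove $B^{1,1}$ by the following map $\delta$.

The map $\delta$ visits the partitions in the order $1,2,\dots,n$ in type
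$A_n^{(1)}$. In type $D_n^{(1)}$ the order is $1,\dots,n-2$, then both $n-1$ and
$n$, then $n-2,\dots,1$. At each visit it selects a shortest singular string that
has not yet been selected and is at least as long as those selected at earlier
stages. It stops after a stage at which some selection is impossible. Each selected
string loses one box and is made singular, and the other riggings are kept. The
output is the letter of weight $\varpi_1-\sum_ad_a\alpha_a$, where $d_a$ strings
were selected in $\nu^{(a)}$.

\subsection{Virtual crystals}\label{sec:virtual}
Every other nonexceptional type is a folding of an ambient type $A_{2n-1}^{(1)}$ or
$D_{n+1}^{(1)}$. A node $i$ corresponds to an orbit of ambient nodes and carries a
scaling factor $\gamma_i$. The orbit of $0$ is $\{0\}$. We have $\gamma_0=2$ for
$B_n^{(1)}$ and $C_n^{(1)}$, and $\gamma_0=1$ in twisted types. We use the following
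facts from~\cite{Ok,SSc,OSS}.

There is an embedding $\emb$ of $B$ into a tensor product of ambient KR crystals.
It is defined factor by factor and preserves maximal elements. It sends $f_i$ to
$\prod_jf_j^{\gamma_i}$, where $j$ runs over the orbit of $i$, and
$\vp_j(\emb(b))=\gamma_i\vp_i(b)$ for these $j$.

There is also an embedding $\emb$ of rigged configurations. It copies each string
of $\nu^{(a)}$ to every partition in the orbit of $a$ and multiplies its length by
$\gamma_0/t_a$. The rigging and corigging are multiplied by a positive constant
depending only on $a$. The operator $f_a$ on $\URC(B)$ is the restriction of
$\prod_jf_j^{\gamma_a}$, and $\Phi\circ\emb=\emb\circ\Phi$.

\subsection{Adding factors on the right}
The next lemma is a direct consequence of the algorithm. It is familiar from the
theory of box-ball systems~\cite{KOSTY}.

\begin{lemma}\label{lem:pad}
Let $b\in B$, and let $u$ be the maximal element of a tensor product $C$ of KR
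crystals. Then $\Phi(b\ot u)$ and $\Phi(b)$ have the same strings with the same
coriggings.
\end{lemma}

\begin{proof}
By Section~\ref{sec:virtual} we may assume that the type is $A_n^{(1)}$ or
$D_n^{(1)}$. Suppose first that $C$ contains sufficiently many copies of each
$B^{a,1}$. Give the strings of $\Phi(b)$ the same coriggings with respect to
$B\ot C$. All vacancy numbers and riggings are then nonnegative, so we obtain a
highest weight element of $\URC(B\ot C)$. By Section~\ref{sec:alg}, the algorithm
applied to it outputs $b$ and leaves the empty configuration, which corresponds to
$u$. Hence this element is $\Phi(b\ot u)$.

For general $C$ take all $\mu_a$ large. By the first case, $\Phi(b\ot u\ot u_\mu)$
has the same strings and coriggings as both $\Phi(b)$ and $\Phi(b\ot u)$.
\end{proof}

\section{The affine crystal structure}\label{sec:affine}

\subsection{Lowest weight elements}
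Define the \emph{width} of a rigged configuration by
\[
\wid(\nu,J)=\max_{a\in I_0}\ \nu^{(a)}_1/t_a,
\]
where $\nu_1^{(a)}$ is the largest part of $\nu^{(a)}$. Suppose that the width is an
integer $k\ge2$. The \emph{truncation} $\tr(\nu,J)$ is obtained by cutting every
string of $\nu^{(a)}$ that is longer than $t_a(k-1)$ to this length and making it
singular. All other strings keep their riggings. In simply-laced types $\tr$
deletes the last column of the configuration.

\begin{theorem}\label{thm:low}
Let $\g$ be nonexceptional and let $b\in B$ be lowest weight.
\begin{enumerate}
\item We have $\vp_0(b)=\wid(\Phi(b))\ge1$.
\item If $f_0b$ is also lowest weight, then $\Phi(f_0b)=\tr(\Phi(b))$.
\end{enumerate}
\end{theorem}

The proof is given in Appendix~\ref{app:low}.

\begin{example}
In type $D_4^{(1)}$ the element $b=\ol1\ot\ol2\in B^{1,1}\ot B^{1,1}$ is lowest
weight, and $\vp_0(b)=2$. Its configuration is $((2,1),(2,2),(2),(2))$. The element
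$f_0b=\ol1\ot1$ is again lowest weight, with configuration $((1,1),(1,1),(1),(1))$.
\end{example}

\subsection{Algorithm for $e_0$}
Fix a dominant weight $\mu$ such that $\mu_a\ge\ve_a(\nu,J)$ for all $a\in I_0$ and
all $(\nu,J)\in\URC(B)$. Let $S:\URC(B)\to\URC(B\ot C_\mu)$ be the map that keeps
all strings and coriggings; it adds $\mu_a$ to the riggings in $\nu^{(a)}$. By
Lemma~\ref{lem:pad} we have $S\Phi(b)=\Phi(b\ot u_\mu)$, so the image of $S$
consists of highest weight elements. Put
\[
\Omega=\lw\circ\theta\circ S.
\]
This map is injective, with inverse $S^{-1}\circ\theta\circ\hw$ on its image. It is
defined in terms of rigged configurations alone.

\begin{theorem}\label{thm:affine}
Let $\g$ be nonexceptional. For $(\nu,J)\in\URC(B)$ set
\begin{align*}
\ve_0(\nu,J)&=\wid(\Omega(\nu,J))+\langle h_0,\mu\rangle,\\
e_0(\nu,J)&=\begin{cases}
\Omega^{-1}\circ\tr\circ\Omega\,(\nu,J)&\text{if $\ve_0(\nu,J)>0$,}\\
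0&\text{otherwise,}\end{cases}
\end{align*}
and let $f_0$ be the partial inverse of $e_0$. These maps are well defined and
independent of $\mu$, and $\Phi:B\to\URC(B)$ is an isomorphism of affine crystals.
\end{theorem}

\begin{proof}
Let $b\in B$. The element $(b\ot u_\mu)^*$ is lowest weight, and
$\Omega\Phi(b)=\Phi((b\ot u_\mu)^*)$ by~\eqref{eq:star}. Theorem~\ref{thm:low}(1)
and~\eqref{eq:u} give
\[
\wid(\Omega\Phi(b))=\vp_0((b\ot u_\mu)^*)=\ve_0(b\ot u_\mu)
=\ve_0(b)-\langle h_0,\mu\rangle.
\]
Thus $\ve_0(\Phi(b))=\ve_0(b)$. If this number is positive, then
$f_0((b\ot u_\mu)^*)=(e_0b\ot u_\mu)^*$ by~\eqref{eq:u}. This element is lowest
weight by the choice of $\mu$. Theorem~\ref{thm:low}(2) now gives
$\Omega\Phi(e_0b)=\tr(\Omega\Phi(b))$. Hence $e_0\Phi(b)$ is defined and equals
$\Phi(e_0b)$. All assertions follow.
\end{proof}

\section{Level-restricted paths and rigged configurations}\label{sec:level}

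\subsection{The level-restricted bijection}
Define
\[
\RC^\ell(\la,B)=\{(\nu,J)\in\RC(\la,B)\mid\wid(\lw(\nu,J))\le\ell\}.
\]
The operators $f_a$ only add boxes. So $(\nu,J)$ belongs to this set exactly when,
throughout its classical component, the strings of the $a$-th partition have length
at most $t_a\ell$. Let $\tilde\Phi=\theta\circ\Phi$.

\begin{theorem}\label{thm:level}
Let $\g$ be nonexceptional. For every tensor product $B$ of KR crystals, every
dominant weight $\la$ and every $\ell\ge1$, the map $\tilde\Phi$ is a bijection
$\Path^\ell(\la,B)\to\RC^\ell(\la,B)$ that sends $D$ to $cc$. In particular,
\[
X^\ell(\la,B;q)=\sum_{(\nu,J)\in\RC^\ell(\la,B)}q^{cc(\nu,J)}.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:known}, $\tilde\Phi$ is a bijection $\Path(\la,B)\to\RC(\la,B)$
that sends $D$ to $cc$. For $b\in\Path(\la,B)$, Theorem~\ref{thm:low}(1)
and~\eqref{eq:star} give
\[
\ve_0(b)=\vp_0(b^*)=\wid(\Phi(b^*))=\wid(\lw(\tilde\Phi(b))).\qedhere
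\]
\end{proof}

\subsection{Fermionic formulas}
Let $M^\ell(B;q)$ be the sum of those terms of~\eqref{eq:M} for $\la=0$ in which
$m_i^{(a)}=0$ whenever $i>t_a\ell$. If $s_j\le t_{r_j}\ell$ for all $j$, then
$p_i^{(a)}=0$ for $i\ge t_a\ell$ in these terms, so that
\[
M^\ell(B;q)=\sum_\nu q^{cc(\nu)}\prod_{a\in I_0}\prod_{i=1}^{t_a\ell-1}
\qbin{m_i^{(a)}+p_i^{(a)}}{m_i^{(a)}}_{q^{t_a^\vee}}.
\]
Up to the substitution $q\mapsto q^{-1}$ and normalization, this is the restricted
fermionic form of~\cite{HKOTY,HKOTT}. The level-restricted conjecture of those
papers is the following statement.

\begin{corollary}\label{cor:XM}
For every nonexceptional type, every tensor product $B$ of KR crystals and every
$\ell\ge1$,
\[
X^\ell(0,B;q)=M^\ell(B;q).
\]
\end{corollary}

\begin{proof}
A highest weight element of weight $0$ is also lowest weight. Hence $\RC^\ell(0,B)$
consists of the elements of $\RC(0,B)$ of width at most $\ell$. This condition does
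not involve the riggings, so we may sum over them as in~\eqref{eq:M}.
\end{proof}

\begin{example}
Let $B=(B^{1,1})^{\ot4}$ in type $D_4^{(1)}$. There are three paths of weight $0$,
and all their riggings vanish.
\[
\begin{array}{c|c|c|c}
b&\nu&\ve_0(b)&D(b)\\ \hline
\ol1\ot1\ot\ol1\ot1&((1^4),(1^4),(1^2),(1^2))&1&8\rule{0pt}{12pt}\\
\ol1\ot\ol2\ot2\ot1&((2,1,1),(2,2),(2),(2))&2&6\\
\ol1\ot\ol1\ot1\ot1&((2,2),(2,2),(2),(2))&2&4
\end{array}
\]
Thus $X^1=M^1=q^8$ and $X^2=M^2=q^4+q^6+q^8$.
\end{example}

\subsection{A closed formula in simply-laced types}\label{sec:closed}
In this subsection $\g$ is of type $A_n^{(1)}$, $D_n^{(1)}$ or $E_n^{(1)}$. In type
$E_n^{(1)}$ we assume that all $s_j=1$; these crystals exist by~\cite{Kas}. The
formulas \eqref{eq:vac} and~\eqref{eq:M} make sense in all these types.

Let $\chi_\la$ be the irreducible classical character of highest weight $\la$. For
dominant $\zeta$ put $P_\zeta=\sum_\la M(\la,C_\zeta;q)\chi_\la$, with $P_0=1$.
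This is $\chi_\zeta$ plus lower terms. Hence there are unique
$A_{\la\zeta}(q)\in\mathbb Z[q]$ with
\[
\chi_\la=\sum_{\zeta\le\la}A_{\la\zeta}(q)P_\zeta .
\]
They depend neither on $B$ nor on $\ell$.

Let $\ell\ge\max_js_j$. Given $N_1,\dots,N_\ell\in Q$, which need not be positive,
define $p_i$ by~\eqref{eq:vac} and $m_i^{(a)}$ by
$N_i-N_{i+1}=\sum_am_i^{(a)}\alpha_a$ for $i<\ell$. For dominant $\zeta$ set
\[
K^\ell(\zeta,B;q)=\sum q^{\frac12\sum_{i=1}^\ell(N_i|N_i-2\eta_i)}
\prod_{a\in I_0}\prod_{i=1}^{\ell-1}\qbin{m_i^{(a)}+p_i^{(a)}}{m_i^{(a)}}_q .
\]
The sum is over all $(N_1,\dots,N_\ell)$ with $p_\ell=\zeta$ and
$m_i^{(a)},p_i^{(a)}\ge0$ for $i<\ell$. It is finite, because the root coordinates
of each $N_i$ are bounded above by those of $\eta_1$ and $\sum_iN_i$ is fixed.

\begin{theorem}\label{thm:closed}
Under these assumptions, for every dominant $\la$ with $(\la|\hr)\le\ell$,
\[
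X^\ell(\la,B;q^{-1})=\sum_{\zeta\le\la}A_{\la\zeta}(q)\,K^\ell(\zeta,B;q).
\]
In particular $X^\ell(0,B;q)=M^\ell(B;q)$ for all tensor products of crystals
$B^{r,1}$ of types $E_6^{(1)}$, $E_7^{(1)}$ and $E_8^{(1)}$.
\end{theorem}

The proof, given in Appendix~\ref{app:closed}, does not use
Theorem~\ref{thm:low}. If $(\la|\hr)>\ell$, then $\Path^\ell(\la,B)$ is empty.

\begin{example}
Take type $A_1^{(1)}$, $B=(B^{1,1})^{\ot4}$, $\ell=2$ and $\la=2\varpi_1$. Then
$\chi_\la=P_\la-qP_0$, and
\[
K^2(\la,B;q)=2q^{-3}+q^{-2}+q^{-1},\qquad K^2(0,B;q)=q^{-4}+q^{-2}.
\]
The theorem gives $X^2(\la,B;q)=q^2+q^3$. The two paths are $1\ot2\ot1\ot1$ and
$1\ot1\ot2\ot1$.
\end{example}

\appendix

\section{Proof of Theorem \ref{thm:low}}\label{app:low}

We first treat types $A_n^{(1)}$ and $D_n^{(1)}$. In type $A_n^{(1)}$ all $c_a$
equal $1$, and in type $D_n^{(1)}$ we have $(c_1,\dots,c_n)=(1,2,\dots,2,1,1)$. Let
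$b\in B$ be lowest weight, let $(\nu,J)=\Phi(b)$, and let $k=\wid(\nu,J)$ be the
length of the longest string.

\begin{lemma}\label{lem:top}
We have $k\ge1$. All strings of length $k$ are singular, and $m_k^{(a)}\ge c_a$ for
all $a\in I_0$.
\end{lemma}

\begin{proof}
The weight $\xi=-\wt(b)$ is dominant, and $\ve_a(b)=\xi_a$ for $a\in I_0$. Hence
$b\ot u_\xi$ is highest weight of weight $0$. By Lemma~\ref{lem:pad} it suffices to
prove the assertions for $\Phi(b\ot u_\xi)$. Let $\eta_i$ and $p_i$ refer to
$B\ot C_\xi$. Then all $p_i$ are dominant and $p_\infty=0$.

Since $\sum_iN_i=\sum_i\eta_i\ne0$, we have $k\ge1$. The weight
$p_k=-\sum_{i>k}\eta_i$ is both dominant and antidominant, so $p_k=0$. The rigging
and corigging of a string of length $k$ are nonnegative and add up to $0$. Such a
string is therefore singular.

Finally, with $p_0=0$, we have
\[
\sum_am_k^{(a)}\alpha_a=N_k=p_{k-1}+\eta_k .
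\]
This is a nonzero dominant element of the root lattice. In a simply-laced root
system every such element is $\ge\hr$ in dominance order.
\end{proof}

Fix $\mu$ such that $x\ot u_\mu$ is highest weight for all $x\in B$. Fix $T>k$ such
that $T-k\ge\vp_0(z)$ for all $z\in B\ot C_\mu$. Let $1^T$ be the maximal element of
$B^{1,T}$. Move this factor to the left by combinatorial $R$-matrices:
\begin{equation}\label{eq:carrier}
R(b\ot u_\mu\ot1^T)=y\ot z\in B^{1,T}\ot(B\ot C_\mu).
\end{equation}
This is a highest weight element. By Lemma~\ref{lem:pad} and
Theorem~\ref{thm:known}(1), $\Phi(y\ot z)$ has the same strings and coriggings as
$(\nu,J)$. We compute $y$ from it by the steps of Section~\ref{sec:alg}.

\begin{lemma}\label{lem:row}
The first $T-k$ steps output the letter $1$ and change no string, rigging or
corigging. The next step selects only strings of length $k$. Moreover,
\[
y=\begin{cases}1^{T-k}\,(n+1)^k&\text{in type $A_n^{(1)}$,}\\
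1^{T-k}\,\ol2^{\,j}\,\ol1^{\,k-j}\ \text{ for some $0\le j\le k$}
&\text{in type $D_n^{(1)}$.}\end{cases}
\]
\end{lemma}

\begin{proof}
Suppose that the remaining row has length $s>k$. The splitting raises the corigging
of every string of $\nu^{(1)}$ by one, so none of them is singular. Hence $\delta$
selects nothing and outputs $1$. Passing from $B^{1,s}$ to $B^{1,s-1}$ does not
change $p_i^{(a)}$ for $i\le s-1$, so all coriggings are restored.

Now let $s=k$. After the splitting, the strings of $\nu^{(1)}$ shorter than $k$ are
not singular, while all strings of length $k$ remain singular. By
Lemma~\ref{lem:top}, $\delta$ begins with a string of length $k$. All later
selections then have length $k$ as well, and $c_a$ such strings are available in
$\nu^{(a)}$. In type $A_n^{(1)}$ the selection therefore reaches $\nu^{(n)}$, and
the output is $n+1$. In type $D_n^{(1)}$ it includes the second visit to
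$\nu^{(2)}$, and the output is $\ol2$ or $\ol1$. The form of $y$ follows because
its letters increase weakly.
\end{proof}

\subsection*{Proof of (1)}
By Lemma~\ref{lem:row} and Section~\ref{sec:row}, we have $\vp_0(y)=k$ and
$\ve_0(y)=T-k\ge\vp_0(z)$. Equations \eqref{eq:u}, \eqref{eq:carrier}
and~\eqref{eq:tensor} give
\[
\vp_0(b)=\vp_0(b\ot u_\mu\ot1^T)=\vp_0(y\ot z)=\vp_0(y)=k.
\]

\subsection*{Proof of (2)}
Let $b'=f_0b$ be lowest weight. By (1), $\Phi(b')$ has width $k-1\ge1$. Since
$\ve_0(y)\ge\vp_0(z)$, applying $f_0$ to~\eqref{eq:carrier} gives
\[
R(b'\ot u_\mu\ot1^T)=f_0y\ot z.
\]
Lemma~\ref{lem:row} for $b'$ shows that $f_0y$ begins with $T-k+1$ letters $1$. In
type $D_n^{(1)}$ this forces $j\ge1$, because for $j=0$ the operator $f_0$ would
change a $\ol1$ into $2$. In both types we conclude that
\[
y=1^{T-k}\,x\,v,\qquad f_0y=1^{T-k+1}\,v,
\]
where $v\in B^{1,k-1}$, and $x$ is the letter $n+1$ or $\ol2$, of weight
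$\varpi_1-\hr$.

After $T-k+1$ steps, both $\Phi(y\ot z)$ and $\Phi(f_0y\ot z)$ have therefore become
$\Phi(v\ot z)$. For $f_0y\ot z$ these steps change nothing, by Lemma~\ref{lem:row}.
So $\Phi(v\ot z)$ has the same strings and coriggings as $\Phi(b')$. In particular
it has no string of length $k$.

For $y\ot z$ only the last of these steps changes anything. It shortens some
strings of length $k$ by one box, makes them singular, and keeps the other
riggings. Since no string of length $k$ is left, it shortens all of them. The
vacancy numbers $p_i^{(a)}$ with $i\le k-1$ depend neither on the $k$-th column of
the configuration nor on the length $s\ge k-1$ of the row. Hence the other strings
also keep their coriggings. For the same reason, $\tr$ keeps the coriggings of
these strings. Thus $\Phi(b')$ and $\tr(\nu,J)$ have the same strings and
coriggings, and they are equal.

\subsection*{The remaining types}
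We use Section~\ref{sec:virtual}. Let $k=\wid(\Phi(b))$ and $\hat b=\emb(b)$. Then
$\hat b$ is lowest weight, and the longest string of $\Phi(\hat b)=\emb(\Phi(b))$
has length $\gamma_0k$. By the simply-laced case,
\[
\gamma_0\vp_0(b)=\vp_0(\hat b)=\gamma_0k>0,
\]
which proves (1).

Suppose that $f_0b$ is lowest weight. Then so is $f_0^{\gamma_0}\hat b=\emb(f_0b)$.
If $\gamma_0=2$, the ambient Dynkin diagram has only simple edges. In its crystals
$\vp_a(f_0x)\ge\vp_a(x)$ whenever $a\neq0$ and $f_0x\ne0$~\cite{St}. So the
intermediate element $f_0\hat b$ is lowest weight too. In either case we may apply
the simply-laced case of (2) $\gamma_0$ times. It shows that $\emb(\Phi(f_0b))$
arises from $\emb(\Phi(b))$ by cutting all strings longer than $\gamma_0(k-1)$ to
this length and making them singular. This is $\emb(\tr(\Phi(b)))$, and (2)
follows. \qed

\section{Proof of Theorem \ref{thm:closed}}\label{app:closed}

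Let $\boldsymbol\delta$ be the null root and put $q=e^{-\boldsymbol\delta}$. Let
$V(\La)$ be the integrable module of highest weight $\La$, let $V_w(\La)$ be its
Demazure modules, and let $\Dem_w$ be the Demazure operators. The translation by
$\beta$ is denoted $t_\beta$, and $\rho=\sum_a\varpi_a$. Write
$(q)_\zeta=\prod_a(q;q)_{\zeta_a}$ for dominant $\zeta$.

Set $F_B=\sum_\la M(\la,B;q^{-1})\chi_\la$. This depends only on the pairs
$(r_j,s_j)$, and we use the notation whether or not the crystals are known to
exist. We have $\qbin{m+p}{m}_{q^{-1}}=q^{-mp}\qbin{m+p}{m}_q$ and
$\sum_{a,i}m_i^{(a)}p_i^{(a)}=\sum_i(N_i|\eta_i-N_i)$. Therefore
\begin{equation}\label{eq:F}
F_B=\sum_\nu q^{c(\nu)}\,\chi_{p_\infty}\prod_{a,i}
\qbin{m_i^{(a)}+p_i^{(a)}}{m_i^{(a)}}_q,
\qquad c(\nu)=\frac12\sum_{i\ge1}(N_i|N_i-2\eta_i),
\end{equation}
where $\nu$ runs over all admissible configurations.

We use three known results.

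\begin{enumerate}
\item[(a)] There are elements $w_b$ of the affine Weyl group such that
\[
e^{\ell\La_0}F_B=\sum_\mu\ \sum_{b\in\Path^\ell(\mu,B)}q^{-D(b)}\,
\ch V_{w_b}(\ell\La_0+\mu).
\]
Indeed, by the classically restricted identity $X=M$~\cite{Na1,Na2}, the left side
is the character of $B\ot u_{\ell\La_0}$ graded by $D$. For $\ell=\max_js_j$ this
graded crystal is a disjoint union of Demazure crystals, by~\cite{Na3} in types
$A_n^{(1)}$ and $D_n^{(1)}$ and by~\cite{FL,Na1} when all $s_j=1$. Tensoring with
$u_{\La_0}$ preserves this property~\cite{Jos,LLM}. The affine highest weight
elements are the $b\ot u_{\ell\La_0}$ with $b$ level-restricted.

\item[(b)] For arbitrary pairs $(r_j,s_j)$ with $s_j\le\ell$ and any $a\in I_0$,
the expression $e^{\ell\La_0}F_{B^{a,\ell}\ot B}$ equals
$\Dem_{t_{w_0\varpi_a}}(e^{\ell\La_0}F_B)$ up to a power of $q$. This is the
recursive form of the formula for fermionic forms in~\cite[Section 1]{Na2}.

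\item[(c)] By~\cite{Na2}, $P_\zeta$ is the graded character of a level one Demazure
module. It is therefore the Macdonald polynomial at $t=0$~\cite{Ion}. Hence
$\langle P_\zeta,P_{\zeta'}\rangle$ equals $(q)_\zeta$ if $\zeta=\zeta'$ and $0$
otherwise~\cite{CF}, where
\[
\langle f,g\rangle=\frac{(q;q)_\infty^n}{|W|}\,
\mathrm{CT}\Bigl(f\,\ol g\prod_\alpha(e^\alpha;q)_\infty\Bigr).
\]
Here $\alpha$ runs over all classical roots, $\mathrm{CT}$ is the coefficient of
$e^0$, and the bar sends $e^\mu$ to $e^{-\mu}$ and fixes $q$.
\end{enumerate}

Write $\Xi_\mu=e^{-\ell\La_0}\,\ch V(\ell\La_0+\mu)$ for dominant $\mu$ with
$(\mu|\hr)\le\ell$.

\begin{lemma}\label{lem:limit}
We have
\[
\sum_\mu X^\ell(\mu,B;q^{-1})\,\Xi_\mu
=\sum_\zeta K^\ell(\zeta,B;q)\,\frac{P_\zeta}{(q)_\zeta},
\]
and the sum on the right converges $q$-adically.
\end{lemma}

\begin{proof}
For $T\ge1$ let $\beta=2T\rho\in Q$, and let $B_T$ be obtained from $B$ by adding
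$2T$ factors $B^{a,\ell}$ for each $a\in I_0$. Lengths of antidominant translations
add, so (b) gives
\begin{equation}\label{eq:dem}
e^{\ell\La_0}F_{B_T}=q^{\kappa}\,\Dem_{t_{-\beta}}(e^{\ell\La_0}F_B)
\end{equation}
for some $\kappa$ depending on $T$.

We first determine $\kappa$. A simple Demazure operator $\Dem_i$ sends the
character of a Demazure module to the $s_i$-invariant character of a Demazure
module containing it. By (a), it follows that if $e^\xi$ occurs in
$e^{\ell\La_0}F_B$, then $e^{t_{-\beta}\xi}$ occurs in
$\Dem_{t_{-\beta}}(e^{\ell\La_0}F_B)$. Take $\xi=\ell\La_0+w_0\eta$, where
$\eta=\sum_i\eta_i$. Then
\[
e^{t_{-\beta}\xi}=q^{(\eta|\beta)+\ell(\beta|\beta)/2}\,
e^{\ell\La_0+w_0(\eta+\ell\beta)}.
\]
The coefficient of $e^{w_0(\eta+\ell\beta)}$ in $F_{B_T}$ is $1$. Hence
$\kappa=-(\eta|\beta)-\ell(\beta|\beta)/2$.

We now compute $\lim_{T\to\infty}q^{-\kappa}F_{B_T}$ in two ways. The operator
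$\Dem_{t_{-\beta}}$ sends $\ch V_w(\La)$ to $\ch V_{w'}(\La)$ with
$w'\ge t_{-\beta}$ in Bruhat order. Every element of the affine Weyl group lies
below $t_{-\beta}$ for large $T$. Thus $\ch V_{w'}(\La)$ tends to $\ch V(\La)$. By
(a) and~\eqref{eq:dem}, the limit is the left side of the lemma.

On the other hand, consider~\eqref{eq:F} for $B_T$. The weights $\eta_i$ with
$i\le\ell$ are replaced by $\eta_i+\beta$. Write the summation variables with
$i\le\ell$ as $N_i+\beta$, where $N_i\in Q$, and keep those with $i>\ell$. In the
new variables, $p_i$ is given by~\eqref{eq:vac} for $B$, and the exponent is
\[
\kappa+\frac12\sum_{i\ge1}(N_i|N_i-2\eta_i).
\]
The multiplicities $m_i^{(a)}$ with $i\ne\ell$ do not depend on $T$, whereas every
$m_\ell^{(a)}$ tends to infinity. The form is positive definite, and
$N_{\ell+1}\ge N_{\ell+2}\ge\dots\ge0$. So only finitely many sequences $(N_i)$,
independently of $T$, contribute below a given power of $q$. We may therefore take
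the limit term by term.

Put $\zeta=p_\ell$. The binomial coefficients with $i=\ell$ tend to $1/(q)_\zeta$,
and the conditions $m_\ell^{(a)}\ge0$ disappear. The sum over $N_1,\dots,N_\ell$
with fixed $\zeta$ is then $K^\ell(\zeta,B;q)$. Since $\eta_i=0$ for $i>\ell$, we
have
\[
p_{\ell+i}=\zeta-N_{\ell+1}-\dots-N_{\ell+i}.
\]
Thus $(N_{\ell+1},N_{\ell+2},\dots)$ runs over the admissible configurations for
$C_\zeta$, and its contribution to the exponent is its cocharge. The sum over these
variables is $P_\zeta$. This gives the right side of the lemma.
\end{proof}

\begin{lemma}\label{lem:pair}
If $\la$ and $\mu$ are dominant and $(\la|\hr),(\mu|\hr)\le\ell$, then
$\langle\Xi_\mu,\chi_\la\rangle$ is $1$ for $\la=\mu$ and $0$ otherwise.
\end{lemma}

\begin{proof}
Let $h$ be the Coxeter number, and define $\chi_\xi$ for all weights $\xi$ by
Weyl's formula. The Weyl--Kac formula~\cite{Kac} reads
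\[
\Xi_\mu\,(q;q)_\infty^n\prod_\alpha(qe^\alpha;q)_\infty
=\sum_{\beta\in Q}q^{(\mu+\rho|\beta)+(\ell+h)(\beta|\beta)/2}\,
\chi_{\mu+(\ell+h)\beta}.
\]
By the orthogonality of classical characters, $\langle\Xi_\mu,\chi_\la\rangle$ is
the coefficient of $\chi_\la$ in this series. The term $\beta$ contributes only if
$\mu+\rho+(\ell+h)\beta\in W(\la+\rho)$. Both $\la+\rho$ and $\mu+\rho$ lie in the
interior of the fundamental alcove of $W\ltimes(\ell+h)Q$. This forces $\beta=0$
and $\la=\mu$.
\end{proof}

Now pair the identity of Lemma~\ref{lem:limit} with
$\chi_\la=\sum_\zeta A_{\la\zeta}P_\zeta$. By Lemma~\ref{lem:pair} the left side
becomes $X^\ell(\la,B;q^{-1})$. By (c) the right side becomes
$\sum_\zeta A_{\la\zeta}(q)K^\ell(\zeta,B;q)$. This proves the formula.

For $\la=0$ the only term is $K^\ell(0,B;q)$. In this sum $p_\ell=0$, so
$N_\ell=p_{\ell-1}+\eta_\ell$ is dominant and hence a nonnegative combination of
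simple roots. The sum therefore runs over the admissible configurations of weight
$0$ whose strings have length at most $\ell$. Comparison with~\eqref{eq:F} gives
$K^\ell(0,B;q)=M^\ell(B;q^{-1})$. \qed

\end{document}
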